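# Local maxima and multifractal spectrum of the magnetization distribution of the Ising model on the Cayley tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low temperature shape of the magnetization and overlap distributions of the Ising model on the binary Cayley tree. The limiting density has a number of local maxima of exact order $e^{2\beta J}$. Its generalized dimensions of fixed positive order are $0$ above the scale $e^{-2\beta J}$ and $1$ below it, so there is no intermediate fractal dimension. A multifractal structure appears instead at orders proportional to the temperature. It is governed by signed binary expansions, and we compute its spectrum explicitly.

## 1 Introduction

The Ising model on a Cayley tree has an analytic zero field free energy, yet its response to a field is singular over a whole range of temperatures [1]. The reason is that a single broken bond, or kink, can reverse a finite fraction of the spins. The same mechanism gives the magnetization distribution an unusual shape. We study this shape for
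$$H=-J\sum_{\langle i,j\rangle}\sigma_i\sigma_j$$
on the half-space-tree with generations $0,\dots,n$. Every site above the leaves has two children, and the ancestor is frozen to $+1$. We write
$$x=\frac1{1+e^{2\beta J}},\qquad \theta=1-2x,\qquad p=2\theta,\qquad \kappa=\log_2\frac1x .$$

Mélin, Anglès d'Auriac, Chandra and Douçot [2] observed that the distribution has many local maxima, and located those due to one kink by an expansion to first order in $x$. Mélin [3] obtained the scaling of all moments of the magnetization and the overlap. From numerical data on up to 15 generations, he reported a single, temperature dependent fractal dimension.

On the probabilistic side, the existence of a limit law for $p^2>2$ goes back to Kesten and Stigum [4]. Barral and Mandelbrot [5] studied the same law as the mass of a signed cascade. They proved convergence of all moments and a Fourier decay estimate giving a smooth density. They also obtained Gaussian limits for $p^2\le2$. General regularity criteria for such laws are given in [6, 7]. These results do not describe the shape of the density, and I know of no earlier count of its maxima or computation of its multifractal spectrum.

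After a local limit theorem (Theorem 1), we prove three results as $\beta\to\infty$.

- The limiting density has between $ce^{2\beta J}$ and $Ce^{2\beta J}$ local maxima on the real line (Theorem 2).
- For fixed $q>0$, the generalized dimension $D_q$ of [8] passes from $0$ to $1$ within a bounded number of octaves (Theorem 3). The dimension reported in [3] is thus a cross-over effect.
- For $q=s/\kappa$ there is a nontrivial spectrum (Theorem 4). At resolution close to $x$ it is
$$\tau(s)=\int_0^1\log_2\frac{1+\sqrt{1+2^{3-sv}}}{2}\,dv .$$

Theorem 4 is uniform in the size of the tree and includes the regime of boundedly many kinks considered in [3]. Section 6 transfers all the results to the overlap.

## 2 The limit of large trees

### 2.1 Bond variables

Let $\omega_v$ be the product of $\sigma_v$ and the spin of its parent. The $\omega_v$ are independent, and each equals $-1$ with probability $x$. Let $S_k$ be the sum of the spins of generation $k$, and let $\mathcal F_k$ be generated by generations $0,\dots,k$.

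We assume $p^2>2$ and set $\gamma=\ln2/\ln p\in(1,2)$. The martingale $W_k=S_k/p^k$ converges almost surely and in every $L^q$ to a variable $W$ [5].

The magnetization $M_n=\sum_{k\le n}S_k$ is odd. Its law is denoted $P_n(M)$ and its mean is $\mu_n=\sum_{k\le n}p^k$. The normalized magnetization
$$X_n=\frac{M_n}{\mu_n}=\sum_{k\le n}\frac{p^k}{\mu_n}W_k \tag{1}$$
is a convex combination of the $W_k$, and converges to $X_\infty=W$ in the same senses.

### 2.2 Local limit theorem

**Theorem 1.** *If $p^2>2$, then $W$ has a density $f$ which extends to an entire function, and*
$$\sup_{M\text{ odd}}\Big|\frac{\mu_n}{2}P_n(M)-f(M/\mu_n)\Big|\longrightarrow0 .$$

*Proof.* We adapt the Fourier estimate of [5] to finite trees. Constants in this proof depend on $x$. Let $\phi_n(t)=\mathbb Ee^{itM_n}$. Conditioning on generation $n-j$ gives $|\phi_n(t)|\le|\phi_j(t)|^{2^{n-j}}$.

For $j\ge1$, the variances of the $X_j$ are bounded below and their third absolute moments are bounded above. Hence $|\phi_j(t)|\le1-c\mu_j^2t^2$ when $\mu_j|t|\le c_0$. Also $|\phi_1(t)|=1-4x(1-x)\sin^2t$.

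Let $c_0/\mu_n\le|t|\le\pi/2$. Take the largest $j\in[1,n]$ with $\mu_j|t|\le c_0$, or $j=1$ if there is none. Since $\mu_{j+1}\le3\mu_j$, we have $c\le\mu_j|t|\le C$ and $|\phi_j(t)|\le e^{-c}$. Moreover $2^{n-j}=p^{(n-j)\gamma}\ge c(\mu_n|t|)^\gamma$. Therefore
$$|\phi_n(u/\mu_n)|\le Ce^{-c|u|^\gamma}\qquad(|u|\le\pi\mu_n/2).$$
Since $\gamma>1$, dominated convergence shows that the entire functions
$$f_n(y)=\frac1{2\pi}\int_{|u|\le\pi\mu_n/2}\phi_n(u/\mu_n)e^{-iuy}\,du \tag{2}$$
converge, uniformly on horizontal strips, to an entire function $f$ which is the density of $W$. Fourier inversion on the odd integers gives $f_n(M/\mu_n)=\mu_nP_n(M)/2$. ∎

From now on $x$ is small, and the constants $c,C$ do not depend on $x$, $n$ or any other parameter unless indicated. We write $A\asymp B$ for $cB\le A\le CB$.

### 2.3 Lemma on fluctuations

Given $\mathcal F_k$, reveal the remaining bonds one at a time, generation by generation. Let $Y_i$ be the conditional expectation of $Y_\infty=p^kW$ after $i$ bonds. Then $Y_0=S_k$, and the sequence passes through every $p^kW_j$ with $j\ge k$.

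**Lemma 1.** *Let $x\le1/20$. The increments of $(Y_i)$ are at most $10/9$ in absolute value. Given the past of any stopping time $T$, on $\{T<\infty\}$, the mean square of $Y_\infty-Y_T$ is at most $7x2^k$. For $\lambda,t\ge0$ and $i\le\infty$,*
$$\mathbb E\big[e^{\pm\lambda(Y_i-Y_0)}\mid\mathcal F_k\big]\le\exp\big(Cx2^ke^{6\lambda/5}\big), \tag{3}$$
$$\mathbb P\big(\sup_i|Y_i-Y_0|\ge t\mid\mathcal F_k\big)\le2\exp\big(Cx2^ke^{6\lambda/5}-\lambda t\big). \tag{4}$$

*Proof.* A bond of generation $k+j$ contributes the increment $\pm(\omega_v-\theta)p^{-j}$, of modulus at most $2/p\le10/9$. The conditional variances are deterministic, with sum
$$\sum_{j\ge1}2^{k+j}\,4x(1-x)p^{-2j}=2^k\,\frac{8x(1-x)}{p^2-2}\le7x2^k. \tag{5}$$
A centered variable with $|\Delta|\le10/9$ satisfies $\mathbb Ee^{\pm\lambda\Delta}\le\exp(\frac12\lambda^2e^{10\lambda/9}\mathbb E\Delta^2)$. This gives (3), and Doob's inequality gives (4). ∎

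## 3 Weights of the peaks

The important generation is the one at which kinks stop being rare. We fix a small constant $\epsilon$, take $x\le x_0(\epsilon)$, and define $K$ by
$$\epsilon/2<x2^K\le\epsilon .$$
In this section we find the law of $S_k$ for $k\le K$, with relative error bounds that hold even for its least likely values.

### 3.1 Recursion relation

Let $N_k^-=(2^k-S_k)/2$ be the number of minus spins in generation $k$, and let $\pi_k(m)=\mathbb P(N_k^-=m)$. Given $N_{k-1}^-=m$,
$$N_k^-=2m+U_+-U_-,\qquad U_+\sim\mathrm{Bin}(2^k-2m,x),\quad U_-\sim\mathrm{Bin}(2m,x), \tag{6}$$
with $U_+$ and $U_-$ independent. We use the bound $\mathbb P(\mathrm{Bin}(N,x)\ge d)\le\binom Ndx^d$.

### 3.2 Lemma on neighboring weights

**Lemma 2.** *Let $\epsilon$ be small enough, $1\le k\le K$ and $e_k=x2^k$. Then*
$$\pi_k(m+1)\ge\tfrac14x(2^k-m)\pi_k(m),\qquad \pi_k(m-1)\ge\tfrac14xm\,\pi_k(m). \tag{7}$$
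*For $k\ge2$, uniformly in $m$,*
$$\pi_k(2m)=(1+O(e_k))\,\pi_{k-1}(m), \tag{8}$$
$$\pi_k(2m+1)=(1+O(e_k))\,x\big[(2^k-2m)\pi_{k-1}(m)+(2m+2)\pi_{k-1}(m+1)\big], \tag{9}$$
$$\pi_k(2m+1)\le9\min\big(\pi_k(2m),\pi_k(2m+2)\big). \tag{10}$$

*Proof.* For $k=1$ the weights are $(1-x)^2$, $2x(1-x)$, $x^2$, and (7) holds. Assume (7) at generation $k-1$.

The lower bounds in (8) and (9) come from the outcomes of (6) with no kink and with one kink.

For the upper bounds, let $j\ge0$ and $\nu\in\{0,1\}$. A transition from $m+j$ to $2m-\nu$ requires $U_-\ge2j+\nu$. We have
$$\pi_{k-1}(m+j)\le\pi_{k-1}(m)\prod_{i=1}^j\frac4{x(m+i)},\qquad
\binom{2m+2j}{2j+\nu}\le\frac{(2m)^\nu\,2^{(k+1)j}}{(2j+\nu)!}\prod_{i=1}^j(m+i).$$
The products cancel. The contribution of $m+j$ to $\pi_k(2m-\nu)$ is therefore at most
$$\pi_{k-1}(m)\,(2mx)^\nu\,\frac{(8e_k)^j}{(2j+\nu)!}.$$
Exchanging plus and minus bounds the contribution of $m-j$ to $\pi_k(2m+\nu)$ in the same way, with $2^k-2m$ in place of $2m$. Summing over $j$ proves (8) and (9). The implied constants do not depend on $k$.

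By the induction hypothesis, the first term on the right of (9) satisfies $x(2^k-2m)\pi_{k-1}(m)\le8\pi_{k-1}(m+1)$. The second is at most $e_k\pi_{k-1}(m+1)$. With (8), this gives $\pi_k(2m+1)\le9\pi_k(2m+2)$. The other half of (10) is symmetric.

Finally, (7) at generation $k$ follows from (8) and (9) when its argument $m$ is even, and from (10) when it is odd. ∎

### 3.3 Signed binary digits

The order $o(\xi)$ of a dyadic number $\xi$ is the least $j\ge0$ with $2^j\xi\in\mathbb Z$. If $o(\xi)=j\ge2$, exactly one of $\xi_\pm=\xi\pm2^{-j}$ has order at most $j-2$. Call it $\xi^*$.

Iterate $\xi\mapsto\xi^*$ until the order is at most $1$, and let $\mathcal A(\xi)$ be the set of orders $j\ge2$ encountered. These are the positions $j\ge2$ of the nonzero digits in Reitwiesner's non-adjacent form of $\xi$ [9]. For example, $\frac{11}{32}=\frac12-\frac18-\frac1{32}$ has $\mathcal A=\{3,5\}$. Put
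$$\mathcal E(\xi)=\sum_{j\in\mathcal A(\xi)}(\kappa-j),\qquad u(\xi)=\pi_K(2^K\xi).$$
The errors in (8) are summable, so
$$\pi_k(2^k\xi)\asymp u(\xi)\qquad\text{whenever }\max(1,o(\xi))\le k\le K. \tag{11}$$

**Lemma 3.** *If $\xi\in[\delta,1-\delta]$ and $o(\xi)\le K$, then $\log_2u(\xi)=-\mathcal E(\xi)+O_\delta(\kappa)$.*

*Proof.* Let $\xi\in[\delta/2,1-\delta/2]$ have order $j\ge3$. By (9) and (11),
$$u(\xi)\asymp x2^j\big[(1-\xi_-)u(\xi_-)+\xi_+u(\xi_+)\big].$$
Both coefficients in the bracket lie in $[\delta/2,1]$. By (10) at generation $j-1$, the neighbor other than $\xi^*$ has weight at most $Cu(\xi^*)$. Hence
$$u(\xi)\asymp_\delta x2^ju(\xi^*)=2^{-(\kappa-j)}u(\xi^*).$$
Choose $j_0\ge2$ with $2^{-j_0}\le\delta/2$, and iterate while the order exceeds $j_0$. There are at most $\kappa$ steps, and the total displacement is at most $\delta/2$.

The last point has weight at least $cx^{2^{j_0+1}}$ by (11), since the first $j_0$ generations contain fewer than $2^{j_0+1}$ bonds. The omitted terms of $\mathcal E$ total at most $j_0\kappa$. ∎

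## 4 Local maxima of the magnetization distribution

A local maximum of $P_n$ is an odd $M$ with $P_n(M-2)<P_n(M)\ge P_n(M+2)$.

**Theorem 2.** *For all sufficiently large $\beta J$ the following hold.*

1. *The density $f$ has between $ce^{2\beta J}$ and $Ce^{2\beta J}$ local maxima on $\mathbb R$. All lie in $|y|\le1+Cx\kappa$.*
2. *If $x\le x_0(\delta)$, every interval $I\subset[-1+\delta,1-\delta]$ with $|I|\ge C_\delta x$ contains between $c_\delta|I|/x$ and $C_\delta|I|/x$ of them.*
3. *For $B\ge1$ and $n\ge n_0(x,B)$, $P_n$ has between $ce^{2\beta J}$ and $Ce^{2\beta J}$ local maxima in $|M|\le B\mu_n$.*

We work with the density $F$ of $Y=p^KW$, and use Lemma 1 with $k=K$. Set
$$\pi=\pi_K,\qquad w_m=2^K-2m,\qquad \eta_m=2^{-K}\big(1+\min(m,2^K-m)\big).$$
Then $F=\sum_m\pi(m)g_m$, where $g_m$ is the density of $Y$ given $S_K=w_m$. By (7),
$$\pi(m+j)\le\Big(\frac8{\epsilon\eta_m}\Big)^{|j|}\pi(m). \tag{12}$$

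### 4.1 Lemma on the Laplace transform

Let $L(z)=\mathbb Ee^{zW}$. We need a decay estimate that is uniform in the temperature and in $\operatorname{Re}z$.

**Lemma 4.** *For $|z|\le1$ we have $\ln L(z)=z+O(x)$. For all $z=\lambda+it$,*
$$|L(z)|\le L(\lambda)\exp\big(-cxt^2\max(1,|z|)^{\gamma-2}\big). \tag{13}$$
*Moreover, for $\lambda\ge0$ and $|\operatorname{Im}w|\le c_1\epsilon$,*
$$|g_m(w)|\le C\epsilon^{-1}\exp\big(C\epsilon e^{6\lambda/5}-\lambda|\operatorname{Re}w-w_m|\big). \tag{14}$$

*Proof.* For $|z|\le1$, (3) with $k=0$ gives
$$|\mathbb Ee^{z(W-1)}-1|\le2\,\mathbb E[\cosh(W-1)-1]\le Cx .$$
This proves the first claim. Cauchy's estimate then gives $(\ln L)'''=O(x)$ on $|z|\le1/2$. By (5), $(\ln L)''(0)=\operatorname{Var}W\ge3x$. Thus $\operatorname{Re}(\ln L)''\ge2x$ on some fixed disc $|z|\le c_0<1$, and there $|L(\lambda+it)|\le L(\lambda)e^{-xt^2}$.

For general $z$, take the least $j\ge0$ with $|z|p^{-j}\le c_0$. Conditioning on generation $j$ gives $L(z)=\mathbb E\prod_vL(\sigma_vzp^{-j})$, the product running over that generation. Hence
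$$|L(z)|\le L(\lambda)\exp(-xt^22^jp^{-2j}).$$
Since $2^jp^{-2j}=(p^j)^{\gamma-2}$ and $p^j\le C\max(1,|z|)$, this proves (13).

The Laplace transform of $g_m$ is $\hat g_m(z)=L(z)^{2^K-m}L(-z)^m$. We have
$$t^2\max(1,|z|)^{\gamma-2}\ge\frac{t^2}{1+|\lambda|+|t|}\ge|t|-1-|\lambda| .$$
So (13) gives $|\hat g_m(\lambda+it)|\le\hat g_m(\lambda)e^{c\epsilon(1+|\lambda|-|t|)}$. Insert this into
$$g_m(w)=\frac1{2\pi}\int\hat g_m(\lambda+it)e^{-(\lambda+it)w}\,dt .$$
Bound $\hat g_m(\lambda)$ by (3), and give $\lambda$ the sign of $\operatorname{Re}w-w_m$. This yields (14) with $c_1=c/2$. ∎

### 4.2 Lower bound

We show that *if $\eta_m\ge\delta$ and $\epsilon\le\epsilon_0(\delta)$, then $F$ has a local maximum within $3/4$ of $w_m$.*

By Chebyshev's inequality,
$$\mathbb P(|Y-w_m|\le\tfrac14)\ge(1-112\epsilon)\pi(m)\ge\pi(m)/2 .$$
So $F\ge\pi(m)$ at some point within $1/4$ of $w_m$.

Now consider either interval $w_m\pm[\frac12,\frac34]$. Its distance from $w_{m+j}$ is at least $5|j|/4$ for $j\ne0$. We use Chebyshev's inequality for $j=0$. For $j\ne0$ we use (12), and (4) with $e^\lambda=\epsilon^{-5/6}$. The probability of the interval is then at most
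$$\pi(m)\Big[28\epsilon+C\sum_{j\ne0}\big(8\epsilon^{1/24}/\delta\big)^{|j|}\Big]\le\pi(m)/8 .$$
Each of the two intervals therefore contains a point where $F\le\pi(m)/2$. A local maximum lies between these points.

### 4.3 Upper bound

We show that *for every $0\le m\le2^K$, $F'$ has at most $C_\epsilon\eta_m^{-3/5}$ zeros in $[w_m-5,w_m+5]$, counted with multiplicity.* The tool is Jensen's formula, which was used to count modes of mixtures in [10]. It requires a lower bound on $|F'|$ at one point and an upper bound in a complex neighborhood.

For the lower bound, let $T$ be the first $i\ge0$ with $|Y_i-w_m|\le4$. Put $h=\mathbb P(T<\infty)$, so that $h\ge\pi(m)$. Let $\mathcal V=w_m+[\frac12,\frac32]$.

The event $Y\in\mathcal V$ implies $T<\infty$. If $T=0$, then $Y_T\in w_m+2\mathbb Z$. If $0<T<\infty$, then $|Y_T-w_m|>4-10/9$. In both cases $Y_T$ is at distance at least $1/2$ from $\mathcal V$. Lemma 1 gives
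$$\mathbb P(Y\in\mathcal V)\le28\epsilon h,\qquad \mathbb P(|Y-w_m|\le5)\ge(1-7\epsilon)h .$$
For small $\epsilon$, $F$ thus takes a value at most $h/22$ and a value at least $h/11$ on $[w_m-5,w_m+5]$. Hence
$$|F'(w^*)|\ge\pi(m)/220\qquad\text{for some }w^*\in[w_m-5,w_m+5]. \tag{15}$$

For the upper bound, combine (12) with (14), choosing $e^{2\lambda}=16/(\epsilon\eta_m)$. On the rectangle $|\operatorname{Re}w-w_m|\le8$, $|\operatorname{Im}w|\le c_1\epsilon$, we get
$$|F(w)|\le C\epsilon^{-1}\pi(m)\exp\big(C\epsilon e^{6\lambda/5}+8\lambda\big)\sum_j2^{-|j|}\le\pi(m)\exp\big(C_\epsilon\eta_m^{-3/5}\big).$$
By Cauchy's estimate, a bound of the same form holds for $F'$ on the rectangle $|\operatorname{Re}w-w_m|<7$, $|\operatorname{Im}w|<c_1\epsilon/2$.

Map this rectangle conformally onto the unit disc, sending $w^*$ to $0$. The hyperbolic diameter of $[w_m-5,w_m+5]$ depends only on $\epsilon$, so its image lies in a disc of radius $\rho_\epsilon<1$. Jensen's formula and (15) now give the claim.

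### 4.4 Tails

We show that *$F'$ has no real zero outside $[-2^K-1,\,2^K+1]$.*

**A zero-free half-plane.** This step is the Lee–Yang recursion for the tree; compare [11]. The functions $L_n(z)=\mathbb Ee^{zS_n}$ satisfy
$$L_0(z)=e^z,\qquad L_{n+1}(z)=\big((1-x)L_n(z)+xL_n(-z)\big)^2 .$$
The identity
$$|(1-x)a+xb|^2-|(1-x)b+xa|^2=\theta(|a|^2-|b|^2)$$
shows by induction that $|L_n(-z)|\le|L_n(z)|$ for $\operatorname{Re}z\ge0$. By (3), $L_n(z/p^n)\to L(z)$. So in this half-plane $|L(-z)|\le|L(z)|$ and $|L(pz)|\ge\theta^2|L(z)|^2$. Since $L\ne0$ near $0$, it has no zero there.

With $R(z)=L(-z)/L(z)$ and $r=x/(1-x)$, we obtain $|R|\le1$ and
$$\ln L(pz)=2\ln L(z)+O(x),\qquad R(pz)=\Big(\frac{R(z)+r}{1+rR(z)}\Big)^2. \tag{16}$$

**Expansion at large argument.** Let $\lambda\ge1/x$, and let $j$ be the least integer with $p^j\ge3\lambda/2$. Then $j\ge\kappa$. Put $V=x2^j\asymp x\lambda^\gamma$. On the disc $|z-\lambda|\le\lambda/2$, Lemma 4 and (16) give
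$$\ln L(z)=\theta^{-j}z+O(V).$$
On the same disc $\operatorname{Re}(z/p^j)\ge1/6$, so $|R(z/p^j)|\le3/4$.

Now iterate the map in (16). Four iterations bring the modulus below $1/10$. Each further iteration sends a modulus $\rho$ to at most $5\max(\rho,r)^2$. After $O(\log\kappa)$ iterations the modulus is at most $5r^2$, and all later iterates equal $r^2(1+O(r))$. Thus $R(z)=r^2(1+O(r))$ on the disc.

Consequently both functions $\Lambda_\pm(z)=\ln L(\pm z)$ are analytic on the disc, and equal $\theta^{-j}z+\text{const}+O(V)$. By Cauchy's estimate, for $|z-\lambda|\le\lambda/4$,
$$\Lambda_\pm'(z)=\theta^{-j}+O(V/\lambda),\qquad \Lambda_\pm''(z)=O(V/\lambda^2),\qquad \Lambda_\pm'''(z)=O(V/\lambda^3). \tag{17}$$
By (13), for all real $u$,
$$\big|L(\pm\lambda(1+iu))\big|\le L(\pm\lambda)\,e^{-cVu^2/(1+|u|)}. \tag{18}$$
Letting $u\to0$ in (18) and using (17) shows that $A=\lambda^2\Lambda_\pm''(\lambda)/V\asymp1$.

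**Saddle point.** Put $f_\pm(y)=f(\pm y)$ and $y=\Lambda_\pm'(\lambda)$. Laplace inversion gives
$$-f_\pm'(y)=\frac{\lambda^2}{2\pi}L(\pm\lambda)e^{-\lambda y}\int(1+iu)\,\frac{L(\pm\lambda(1+iu))}{L(\pm\lambda)}\,e^{-i\lambda uy}\,du .$$
Substitute $u=v/\sqrt V$. On bounded sets of $v$, (17) shows that the integrand is $e^{-Av^2/2}+O(V^{-1/2})$. By (18) it is dominated by $(1+|v|)e^{-cv^2/(1+|v|)}$. The integral is therefore
$$V^{-1/2}\big(\sqrt{2\pi/A}+o(1)\big)\qquad(V\to\infty),$$
uniformly in $x$. Since $V\ge x\lambda$, it is positive for all $\lambda\ge\lambda_0=C_0/x$.

The bound $\Lambda_\pm''\ge cx\lambda^{\gamma-2}$ shows that $\Lambda_\pm'$ increases to infinity. So $f_\pm'<0$ on $[\Lambda_\pm'(\lambda_0),\infty)$.

At $\lambda_0$ we have $V\asymp1$ and $|j-K|=O(\ln(1/\epsilon))$. By (17),
$$p^K\Lambda_\pm'(\lambda_0)=2^K\theta^{K-j}+O(\epsilon)=2^K+O\big(\epsilon\ln(1/\epsilon)\big)\le2^K+1 .$$
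This proves the claim.

### 4.5 End of the proof of Theorem 2

We have $p^K\asymp_\epsilon1/x$ and $2^K/p^K=1+O(x\kappa)$. Statement 2 follows from Sections 4.2 and 4.3, with $\epsilon$ chosen according to $\delta$. It gives the lower bound in statement 1.

By Sections 4.3 and 4.4, the number of real zeros of $F'$, with multiplicity, is at most
$$C_\epsilon\sum_m\eta_m^{-3/5}\le C_\epsilon2^K\le C/x .$$
Section 4.4 also locates them, which completes statement 1.

Since $f$ is analytic and nonconstant, its local maxima are strict. By Theorem 1, those in $[-\frac12,\frac12]$ produce distinct local maxima of $P_n$ for large $n$.

Conversely, each local maximum $M$ of $P_n$ gives a zero of $f_n'$ in $\big((M-2)/\mu_n,(M+2)/\mu_n\big)$, where $f_n$ is defined in (2). These intervals are disjoint. Apply Hurwitz's theorem in a thin neighborhood of $[-B-1,B+1]$ containing no nonreal zero of $f'$. It shows that there are at most $C/x$ such zeros for large $n$. ∎

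## 5 Fractal properties

In this section $\epsilon$ is a fixed absolute constant. For $l\ge0$ and $b\in2^{-l}\mathbb Z$, let
$$P_b=\mathbb P\big(X_n\in[b,b+2^{-l})\big),\qquad \chi_{n,l}(q)=\sum_bP_b^{\,q}.$$
A generalized dimension $D_q$ corresponds to the behavior $\chi_{n,l}(q)\approx2^{l(1-q)D_q}$ [8].

### 5.1 Fixed order

**Theorem 3.** *For small $x$ and each $q>0$,*
$$\chi_{n,l}(q)\asymp_q1\quad(2^{-l}\ge x,\ n\le\infty),\qquad\qquad \chi_{\infty,l}(q)\asymp_q(x2^l)^{1-q}\quad(2^{-l}\le x).$$

*Proof.* Let $\Gamma=\max(1,x2^l)$ and first take $q<1$. Put $k=\min(n,K)$ and $d_j=N_j^--2N_{j-1}^-$. By (6), the vector $d=(d_1,\dots,d_k)$ satisfies
$$\sum_d\mathbb P(d)^q\le\prod_{j\le k}\sum_{i\in\mathbb Z}(x2^j)^{q|i|}\le C_q .$$
The conditional mean $\mathbb E[X_n\mid\mathcal F_k]$ is a function of $d$. It equals $X_n$ if $n\le K$. Otherwise, by (1) and (4), the difference has conditional exponential tails on the scale $x$. For $n=\infty$, (14) also bounds the conditional density by $Cx^{-1}e^{-c|y-W_K|/x}$.

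In both regimes of the theorem, the conditional box probabilities therefore satisfy
$$\sum_bP_b(d)^q\le C_q\Gamma^{1-q},\qquad \max_bP_b(d)\le C/\Gamma .$$
Subadditivity of $t\mapsto t^q$ gives $\chi(q)\le C_q\Gamma^{1-q}$, and averaging gives $\max_bP_b\le C/\Gamma$.

The remaining bounds follow from these two. The quantity $(\max_bP_b)^{q-1}$ bounds $\chi(q)$ from below for $q<1$ and from above for $q>1$. For $q>1$, Hölder's inequality gives $\chi(q)\ge\chi(1/2)^{-2(q-1)}$. ∎

### 5.2 Order proportional to the temperature

**Theorem 4.** *Fix a closed interval $I\subset(-1,1)$ of positive length. Let $x\to0$, with $n\le\infty$ and $l$ satisfying*
$$l\le\min(n,\kappa)-6\log_2\kappa .$$
*Uniformly over the boxes contained in $I$,*
$$\log_2P_b=-\sum_{j\in\mathcal A(b)}(\kappa-j)+O_I(\kappa\log\kappa). \tag{19}$$
*If $l/\kappa\to a\in(0,1]$, then for every real $s$,*
$$\frac1\kappa\log_2\sum_{\text{boxes in }I}P_b^{\,s/\kappa}\longrightarrow\tau_a(s)=\int_{1-a}^1\log_2\frac{1+\sqrt{1+2^{3-sv}}}2\,dv. \tag{20}$$

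*Proof of (19).* Let $G$ be the event that $|W_i-W_j|\le\kappa^3p^{-j}$ for all $j\le K$ and $i\ge j$. By (4), $\mathbb P(G^c)\le C\kappa e^{-\kappa^3}$.

Set $k=l+\lceil5\log_2\kappa\rceil$, so that $k\le\min(n,K)$. On $G$, (1) gives $|X_n-W_k|\le(k+1)\kappa^3p^{-k}$. Also $|W_k-2^{-k}S_k|\le\theta^{-k}-1\le C\kappa2^{-k}$. Hence, on $G$,
$$|X_n-2^{-k}S_k|\le C\kappa^42^{-k}<2^{-l}/4 .$$
Let $\xi=(1-b)/2$, and let $m_0$ be the integer for which $1-2m_0/2^k$ is the midpoint of the box. Then
$$\pi_k(m_0)-\mathbb P(G^c)\le P_b\le\sum_{|m2^{-k}-\xi|\le2^{-l}}\pi_k(m)+\mathbb P(G^c). \tag{21}$$
The sum has $O(\kappa^5)$ terms, and includes $m_0$.

By (7), adjacent weights in one generation differ by a factor at most $4/x$. With (8), this gives $\pi_j(m)=2^{O(\kappa)}\pi_{j-1}(\lfloor m/2\rfloor)$. Descend from generation $k$ to generation $l+1$, then move by a bounded number of neighbors. By (11), every term in (21) equals $2^{O(\kappa\log\kappa)}u(\xi)$.

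Lemma 3 evaluates $u(\xi)$. Since $\mathcal E(\xi)\le\kappa^2$, the term $\mathbb P(G^c)$ is negligible.

Finally, $\xi^*=(1-b^*)/2$ when $o(b)\ge2$. So $\mathcal A(\xi)$ is $\mathcal A(b)$ shifted by one, possibly with the element $2$ added. Thus $\mathcal E(\xi)=\mathcal E(b)+O(\kappa)$, which proves (19).

*Proof of (20).* Put $z_j=2^{-s(1-j/\kappa)}$, so that $z_j\asymp_s1$. By (19),
$$P_b^{\,s/\kappa}=\kappa^{O(1)}\prod_{j\in\mathcal A(b)}z_j .$$
Let $Z_l$ be the sum of these products over $b\in2^{-l}\mathbb Z/\mathbb Z$. Translation by a multiple of $2^{-j_0}$ preserves the elements of $\mathcal A(b)$ that are at least $j_0+2$. Taking $j_0$ fixed and large, the sum over $I$ is therefore comparable to $Z_l$.

Each point of order at most $j-2$ is $b^*$ for exactly two points $b$ of order $j$. Hence
$$Z_j=Z_{j-1}+2z_jZ_{j-2},\qquad Z_0=1,\quad Z_1=2 .$$
Let $\rho_j=(1+\sqrt{1+8z_j})/2$, so that $\rho_j^2=\rho_j+2z_j$. The normalized sums $\bar Z_j=Z_j/(\rho_1\cdots\rho_j)$ satisfy
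$$\bar Z_j=\frac1{\rho_j}\bar Z_{j-1}+\frac{2z_j}{\rho_j\rho_{j-1}}\bar Z_{j-2}.$$
The two coefficients are positive, and their sum is $1+O_s(1/\kappa)$. So $\bar Z_j\asymp_s1$ for $j\le\kappa$. The Riemann sum $\kappa^{-1}\sum_{j\le l}\log_2\rho_j$ converges to $\tau_a(s)$. ∎

### 5.3 Discussion

The master curve of [3] concerns trees with $x2^n$ bounded. There $\mu_n$ is asymptotic to the number of sites, and the condition $2^{-l}\ge x$ covers all but boundedly many of the available octaves. By Theorem 3, a slope of $\ln\chi(q)$ measured over a growing number of octaves tends to zero for every $q>0$. An intermediate value can occur over a bounded range of scales, but it is not a scaling exponent.

Theorem 4 identifies the structure that is present. Take $a=1$, and write $P_b=2^{-\alpha_b\kappa^2}$. With $\rho=(1+\sqrt{1+2^{3-sv}})/2$,
$$-\tau_1'(s)=\int_0^1v\,\frac{\rho-1}{2\rho-1}\,dv .$$
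This decreases strictly from $1/4$ to $0$ as $s$ runs over $\mathbb R$, and equals $1/6$ at $s=0$.

The function $\tau_1$ is finite and differentiable everywhere, so the Gärtner–Ellis theorem [12, Theorem 2.3.6] applies to a uniformly chosen box. For each closed interval $U\subset(0,1/4)$ of positive length, it gives
$$\#\{\text{boxes in }I:\alpha_b\in U\}=2^{\kappa(\max_U\Phi+o(1))},\qquad \Phi(\alpha)=\inf_s\big(\tau_1(s)+s\alpha\big).$$
There is thus a continuum of singularity strengths. The maximum of $\Phi$ is $\Phi(1/6)=1$, and all but a vanishing fraction of the boxes have
$$\ln P_b=-\Big(\frac2{3\ln2}+o(1)\Big)(\beta J)^2 .$$

## 6 Overlap distribution

Take two independent copies with both ancestors frozen to $+1$, and let $Q_n=\sum_v\sigma_v\tilde\sigma_v$. The product spins have independent bond variables $\omega_v\tilde\omega_v$. Hence $Q_n$ has exactly the law of $M_n$ with parameters
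$$\tilde x=2x(1-x),\qquad \tilde p=p^2/2 .$$
Theorem 1 therefore holds for the overlap when $p^4>8$, which is the threshold found in [3]. Theorems 2–4 hold with $\tilde x$ in place of $x$. In particular, the overlap density has of order $e^{2\beta J}$ local maxima, and the same spectrum $\tau_a$.

The identity also shows that $\mathbb EQ_n^q$ grows like $(p^2/2)^{qn}$ when $p^4>8$. The general formula in [3] has the exponent $qn/2$, although the second moment computed there agrees with $qn$.

## 7 Conclusion

At low temperature, the limiting magnetization and overlap densities are analytic, with of order $e^{2\beta J}$ peaks spread over $(-1,1)$. The weight of a box is determined, to leading logarithmic order, by the signed binary digits of its position. This gives the spectrum (20), while the dimensions of fixed positive order are trivial.

The theorems give the order of the number of maxima, but not an asymptotic constant. They do not explain the non-monotonicity of the finite range slopes plotted in [3], and they do not cover XY spins.
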